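\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\title[Segregation versus boundary collapse]{Segregation versus boundary collapse for strongly competing Bose fluids with critical growth in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour, as $\beta\to-\infty$, of the positive ground states of a planar Bose--Einstein type system with critical exponential growth. Either the two components segregate, or one of them collapses to a single boundary point. Both alternatives occur on every smooth bounded domain. The collapse takes place at a minimum point of the boundary gradient of the surviving component, and outside one borderline case its rate is $|\beta|^{-1/4}$. As consequences, we give an explicit criterion for the attainment of the nodal Nehari level of $-\Delta w=\lambda we^{w^2}$, and we show that this level is not attained in the disc for small $\lambda$. The method also gives a negative answer to a question of Chen and Zou on phase separation for Sobolev critical systems in dimensions four and five.
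\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the limit $\beta\to-\infty$ in the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1u(e^{u^2}-1)+\beta v(e^{uv}-1)&\text{in }\Omega,\\
-\Delta v+\lambda_2v=\mu_2v(e^{v^2}-1)+\beta u(e^{uv}-1)&\text{in }\Omega,\\
u,v>0\ \text{in }\Omega,\qquad u=v=0\ \text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, $\mu_1,\mu_2>0$, and $\lambda_1,\lambda_2>-\Lambda_1$, where $\Lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.

Cassani, Tavares and Zhang \cite{CTZ} proposed \eqref{sys} as a model for two Bose fluids with exponential contact interactions, which repel each other when $\beta<0$. They found positive solutions for $\beta$ near $0$ and for $\beta$ large and positive. They expected the components to segregate as $\beta\to-\infty$, as they do for cubic interactions, and left this question open. We answer it for ground states. Segregation holds for some values of the parameters and fails for others.

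For $t\in\R$ let $t_\pm=\max\{\pm t,0\}$ and
\[
G(t)=e^t-1-t,\qquad F(t)=\tfrac12G(t_+^2),\qquad f(t)=F'(t)=t_+(e^{t_+^2}-1).
\]
Each fluid alone is described by the single equation
\begin{equation}\label{single}
-\Delta u+\lambda_iu=\mu_if(u),\qquad u\in H^1_0(\Omega).
\end{equation}
With $\|u\|_i^2=\int_\Omega(|\nabla u|^2+\lambda_iu^2)$, its functional and Nehari manifold are
\[
J_i(u)=\tfrac12\|u\|_i^2-\mu_i\int_\Omega F(u),\qquad
\cN_i=\{u\neq0:\langle J_i'(u),u\rangle=0\}.
\]
The level $E_i=\inf_{\cN_i}J_i$ lies in $(0,2\pi)$ and is attained. The set $\cS_i$ of minimizers consists of positive solutions of \eqref{single}, and it is compact in $H^1_0$ and bounded in $L^\infty$; see \cite{Ad,FMR} and \cite[Section 2]{CTZ}. Hence $\cS_i$ is compact in $C^1(\overline\Omega)$, and by Hopf's lemma
\[
a_i:=\min\{|\nabla u(x)|:\ u\in\cS_i,\ x\in\partial\Omega\}>0 .
\]
The energy of \eqref{sys} is $I(u,v)=J_1(u)+J_2(v)-\beta\int_\Omega G(u_+v_+)$.

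\begin{definition}
Let $c_\beta$ be the infimum of $I$ over all solutions of \eqref{sys}. A solution attaining $c_\beta$ is a \emph{ground state}. A pair $(u,v)\in\cN_1\times\cN_2$ is \emph{segregated} if $u,v\ge0$ and $uv=0$. Let $c_\infty$ be the infimum of $J_1(u)+J_2(v)$ over all segregated pairs.
\end{definition}

The first result lists the possible limits.

\begin{theorem}\label{T1}
For $\beta<0$ with $|\beta|$ large, \eqref{sys} has a ground state, and
\[
c_\beta\le c_\infty\le\min\{E_1,E_2\}+2\pi,\qquad \lim_{\beta\to-\infty}c_\beta=c_\infty .
\]
Let $(u_n,v_n)$ be ground states with $\beta_n\to-\infty$. Up to a subsequence, and up to exchanging the roles of the two components, one of the following holds.
\begin{itemize}
\item[(S)] \emph{(Segregation.)} $(u_n,v_n)$ converges strongly in $H^1_0\times H^1_0$ and uniformly to a segregated pair $(u,v)$ attaining $c_\infty$. The function $w=u-v$ has exactly two nodal domains and is a least energy sign-changing solution of
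\begin{equation}\label{nodal}
-\Delta w+\lambda_1w_+-\lambda_2w_-=\mu_1f(w)-\mu_2f(-w),\qquad w\in H^1_0(\Omega).
\end{equation}
\item[(C)] \emph{(Collapse.)} $c_\infty=E_1+2\pi$ and $u_n\to u_*\in\cS_1$ strongly in $H^1_0$, while $v_n\rightharpoonup0$, $\max v_n\to\infty$ and $\int_\Omega|\nabla v_n|^2\to4\pi$.
\end{itemize}
If $a_1^2<\mu_2$, then $c_\infty<E_1+2\pi$. If moreover $E_1\le E_2$, only {\rm(S)} can occur.
\end{theorem}

The second result says where and how fast the collapse takes place. The constant $\Theta$ is defined in \eqref{Theta} by a minimization problem in the half-plane.

\begin{theorem}\label{T2}
Assume {\rm(C)}. Let $\xi_n$ be a maximum point of $v_n$ and $d_n=\operatorname{dist}(\xi_n,\partial\Omega)$. Then $a_1^2\ge\mu_2$, and up to a subsequence:
\begin{itemize}
\item[(i)] $\xi_n\to x_0\in\partial\Omega$, $|\nabla v_n|^2dx\rightharpoonup4\pi\delta_{x_0}$, and $|\nabla u_*(x_0)|=a_1$. Moreover $d_n\max v_n$ converges to a positive number.
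\item[(ii)] If $a_1^2>\mu_2$, then $|\beta_n|^{1/4}d_n$ converges to a positive number, $0<\Theta(a_1,\mu_2)<\infty$, and
\[
c_{\beta_n}=E_1+2\pi-\big(\Theta(a_1,\mu_2)+o(1)\big)|\beta_n|^{-1/2}.
\]
\end{itemize}
\end{theorem}

Both alternatives occur on every domain.

\begin{theorem}\label{T3}
Fix $\Omega,\lambda_1,\lambda_2,\mu_1$. There is $\mu^*\in(0,a_1^2]$ with the following properties.
\begin{itemize}
\item[(i)] If $\mu_2<\mu^*$, then $c_\infty$ is not attained. Along a subsequence of any sequence of ground states with $\beta_n\to-\infty$, the second component collapses as in Theorem \ref{T2}{\rm(ii)}.
\item[(ii)] If $\mu_2>\mu^*$, the second component never collapses. If $\mu_2$ is large enough, only {\rm(S)} occurs.
\end{itemize}
\end{theorem}

For $\lambda_i=-\lambda$ and $\mu_i=\lambda\in(0,\Lambda_1)$, equation \eqref{nodal} is the Moser--Trudinger equation
\begin{equation}\label{MT}
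-\Delta w=\lambda we^{w^2},\qquad w\in H^1_0(\Omega).
\end{equation}
In this case $E:=E_1=E_2$ is its ground state level and $c_\infty$ is its nodal Nehari level.

\begin{theorem}\label{T4}
{\rm(i)} Suppose that some positive ground state $u_*$ of \eqref{MT} satisfies $|\nabla u_*|^2<\lambda$ at some point of $\partial\Omega$. Then $c_\infty<E+2\pi$, and $c_\infty$ is attained by a solution with exactly two nodal domains. On every domain this happens when $\lambda$ is close to $\Lambda_1$.

{\rm(ii)} If $\Omega$ is the unit disc and $\lambda$ is small, then $c_\infty=E+2\pi$ is not attained. Thus every sign-changing solution has energy larger than $E+2\pi$, and the corresponding symmetric system \eqref{sys} collapses.
\end{theorem}

\begin{remark}\rm
The condition $a_1^2<\mu_2$ is exactly the one under which a small segregated bubble near $\partial\Omega$ lowers the energy at leading order (Lemma \ref{half}). We do not claim that $\mu^*=a_1^2$. We also do not decide between (S) and (C) at $\mu_2=\mu^*$, nor find the rate when $a_1^2=\mu_2$.
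\end{remark}

For subcritical powers, segregation is well understood; see \cite{CTV,WW,NTTV,SZ}. The results closest to Theorem \ref{T1} are those of Chen and Zou \cite{CZ1,CZ2}, extended in \cite{TY}. They concern, in a smooth bounded domain of $\R^N$ with $N\ge4$ and $p=N/(N-2)$, the Dirichlet problem for
\begin{equation}\label{BN}
-\Delta u+\lambda_1u=\mu_1u^{2p-1}+\beta u^{p-1}v^p,\qquad
-\Delta v+\lambda_2v=\mu_2v^{2p-1}+\beta v^{p-1}u^p .
\end{equation}
Chen and Zou proved that, as $\beta\to-\infty$, least energy solutions either segregate or lose one component in the weak limit. They excluded the second possibility for $N\ge6$ and asked whether it can be excluded for $N=4,5$ (see the remark after Theorem 1.5 in \cite{CZ2}). It cannot.

\begin{theorem}\label{T5}
Let $N\in\{4,5\}$, $-\Lambda_1<\lambda_1\le\lambda_2<0$ and $\mu_1>0$. If $\mu_2$ is large enough, every sequence $(u_n,v_n)$ of positive least energy solutions of \eqref{BN} with $\beta_n\to-\infty$ satisfies $v_n\rightharpoonup0$.
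\end{theorem}

As for Theorem \ref{T4}, Adimurthi and Yadava \cite{AY1} obtained nodal solutions for the stronger nonlinearities $\lambda we^{w^2+|w|^s}$ with $1<s<2$. In \cite{AY2} they showed that \eqref{MT} has no radial nodal solution in the disc for small $\lambda$. Least energy nodal solutions were found in \cite{AP} under additional assumptions on the nonlinearity, and sign-changing bubbles were constructed in \cite{GMNP,MTV}. We know of no earlier result deciding the attainment of the nodal level for \eqref{MT} itself.

The mechanism is the following. Opening a hole of size $d$ in $u_*$ near the boundary costs an energy of order $|\nabla u_*|^2d^2$. A bubble placed in that hole has energy below $2\pi$ by an amount of order $\mu_2d^2$. The two effects have the same order, so the constants decide.

Several tools are borrowed. The analysis of a single bubble follows \cite{AS,Li}, and its energy expansion is a form of the concentration level of Carleson--Chang and Flucher \cite{CC,Fl}. Flow-invariant sets are used as in \cite{LS}, and Lemma \ref{conv} is an instance of Toland's duality \cite{To}.

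Section \ref{s2} contains the a priori estimates and the half-plane problem. Theorem \ref{T1} is proved in Section \ref{s3}, Theorem \ref{T2} in Section \ref{s4}, and the remaining theorems in Section \ref{s5}. We write $b=-\beta>0$, $E_*=\min\{E_1,E_2\}$ and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The $L^p$ norm is $|\cdot|_p$. Functions in $H^1_0$ are extended by zero, and $c,C$ denote positive constants. We pass to subsequences without relabelling.

\section{Preliminaries and variational setting}\label{s2}

\subsection{The energy functional}
We work in $X=H^1_0\times H^1_0$ with $\|(u,v)\|^2=\|u\|_1^2+\|v\|_2^2$. Recall that $e^{\phi^2}\in L^p$ for all $\phi\in H^1_0$ and $p<\infty$, and that $\int_\Omega e^{\phi^2}\le C$ if $|\nabla\phi|_2^2\le4\pi$ \cite{Mo}. Hence $I$ is $C^1$ and $\nabla I$ is locally Lipschitz. Since $(s+t)^2\le(1+\epsilon)s^2+C_\epsilon t^2$, we also have:
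\begin{itemize}
\item[(M)] Let $\phi_n=\phi_n'+\phi_n''$, where $\limsup|\nabla\phi_n'|_2^2<4\pi$ and $\phi_n''$ is either bounded in $L^\infty$ or a fixed element of $H^1_0$. Then $e^{\phi_n^2}$, $f(\phi_n)$ and $\phi_nf(\phi_n)$ are bounded in $L^p$ for some $p>1$.
\end{itemize}

The operator $K_i=(-\Delta+\lambda_i)^{-1}$ preserves positivity. It maps $L^1$ into every $L^p$ with $p<\infty$, $L^p$ into $L^\infty$ for $p>1$, and $L^p$ into $C^1(\overline\Omega)$ for $p>2$. Solutions of \eqref{sys} are smooth and satisfy
\begin{equation}\label{sub}
0\le u\le\mu_1K_1f(u),\qquad 0\le v\le\mu_2K_2f(v).
\end{equation}

The function $tf(t)-4F(t)$ is nonnegative and nondecreasing. Set $N_i(u)=\mu_i\|u\|_i^{-2}\int uf(u)$ and $N_i(0)=0$. Then $N_i$ is continuous, $\cN_i=\{N_i=1\}$, and $J_i(u)<0$ implies $N_i(u)>1$. Fix $\rho_0>0$ such that $N_i(u)<1$ whenever $\|u\|_i\le2\rho_0$. Solutions of \eqref{sys} satisfy $N_1(u),N_2(v)\ge1$, so the norms of both components exceed $\rho_0$.

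If $u_+\ne0$, the function $s\mapsto J_i(su)$ has a unique positive critical point. It is a nondegenerate maximum, characterized by $su\in\cN_i$. As $J_i(su_+)\le J_i(su)$, we obtain
\begin{equation}\label{cinf}
c_\infty=\inf\Big\{\max_{s>0}J_1(su)+\max_{t>0}J_2(tv):\ u_+\ne0,\ v_+\ne0,\ u_+v_+=0\Big\}.
\end{equation}

\begin{lemma}\label{conv}
If $u\in H^1_0$ and $\hat u=\mu_1K_1f(u)$, then $J_1(u)\ge J_1(\hat u)+\frac12\|\hat u-u\|_1^2$.
\end{lemma}
\begin{proof}
Since $\langle\hat u,\hat u-u\rangle_1=\mu_1\int f(u)(\hat u-u)$,
\[
J_1(u)=\tfrac12\|\hat u\|_1^2+\tfrac12\|\hat u-u\|_1^2-\mu_1\int\big[F(u)+f(u)(\hat u-u)\big].
\]
The bracket is at most $F(\hat u)$ by convexity.
\end{proof}

\subsection{A priori estimates}
Let $\underline\mu=\min\mu_i$ and $\overline\mu=\max\mu_i$. For $s,t\ge0$ put
\[
D_b(s,t)=(s-t)\big(\mu_1f(s)-\mu_2f(t)\big)+bG(st).
\]

\begin{lemma}\label{point}
For each $k\ge1$ there are $T(k),M(k),b(k)$ with the following property. If $m=\max\{s,t\}\ge M(k)$, and if either $m|s-t|\ge T(k)$ or $b\ge b(k)$, then $D_b(s,t)\ge ke^{m^2}$.
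\end{lemma}
\begin{proof}
Let $T=m|s-t|=m^2-st$. For $m\ge1$ we have $f(m)\ge\frac12me^{m^2}$ and $f(\min\{s,t\})\le me^{m^2-T}$. Hence
\[
D_b(s,t)\ge e^{m^2}\big(\tfrac12\underline\mu T-\overline\mu\big)+bG(m^2-T).
\]
Take $T(k)=2(k+\overline\mu)/\underline\mu$, $M(k)^2=T(k)+2$ and $b(k)=2(k+\overline\mu)e^{T(k)}$, and use $G(t)\ge e^t/2$ for $t\ge2$.
\end{proof}

For $z=(u,v)$ write $m=\max\{u,v\}$ and $A(z)=\int(\mu_1F(u)+\mu_2F(v))\le\overline\mu\int e^{m^2}$.

\begin{lemma}\label{bound}
There are $b_0,C_0$ such that, if $b\ge b_0$, $u,v\ge0$, $I(z)\le4\pi$ and $\|\nabla I(z)\|\le1$, then
\[
\|z\|+A(z)+b\int G(uv)+\int D_b(u,v)_+\le C_0 .
\]
In particular, if also $b\ge b(k)$, then
\begin{equation}\label{tail}
\int_{\{m\ge M(k)\}}e^{m^2}\le C_0/k .
\end{equation}
\end{lemma}
\begin{proof}
Test $\nabla I(z)$ with $(u-v,v-u)$. The coupling contributes $-b\int(u-v)^2(e^{uv}-1)\le0$, so
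\[
\int(u-v)\big(\mu_1f(u)-\mu_2f(v)\big)\le C(1+\|z\|^2).
\]
Also $\frac12\|z\|^2+b\int G(uv)\le4\pi+A(z)$. Thus $\int D_b\le C_1(1+A(z))$, with $C_1$ independent of $b$.

Fix $k=2C_1\overline\mu+1$ and $b_0=b(k)$. On $\{m\le M(k)\}$ the function $D_b$ is bounded below independently of $b$. So Lemma \ref{point} gives $\int D_b\ge2C_1A(z)-C$. Hence $A(z)\le C$, and the other bounds follow.
\end{proof}

\subsection{The limit problem}
Let $\HH=\{y_2>0\}\subset\R^2$, $y_*=(0,1)$, and
\[
g(y)=\log\frac{|y+y_*|}{|y-y_*|}.
\]
Let $\cD$ be the completion of $C_c^\infty(\HH)$ in the Dirichlet norm. Fix $a,\mu>0$. To a triple $\omega=(Q,\Phi,\Psi)\in(0,\infty)\times\cD\times\cD$ we associate
\[
U=ay_2-\Phi,\qquad V=Qg-\Psi .
\]
For $\kappa\in(0,\infty]$, with the convention $\infty\cdot0=0$, define
\[
\cE_{a,\kappa}(\omega)=\frac12\int_\HH\big(|\nabla\Phi|^2+|\nabla\Psi|^2\big)+\frac\kappa2\int_\HH U_+^2V_+^2+\frac{\pi Q^2}2\log\frac{Q^2}{4e^2\mu},
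\]
\begin{equation}\label{Theta}
\Theta(a,\mu)=-\inf\big\{\sqrt\kappa\,\cE_{a,\kappa}(\omega):\ 0<\kappa<\infty,\ \omega\text{ a triple}\big\}.
\end{equation}
We call $\omega$ \emph{regular} if $\Phi,\Psi$ are locally Lipschitz and $\Phi,V$ have compact support in $\HH$. A regular triple is \emph{separated} if $U<0$ on $\operatorname{supp}V$.

\begin{lemma}\label{half}
\begin{itemize}
\item[(i)] $\Theta(a,\mu)\in(0,\infty]$, and the infimum in \eqref{Theta} may be restricted to regular triples.
\item[(ii)] If $U,V\ge0$ and $UV=0$, then $\cE_{a,\infty}(\omega)\ge2\pi Q(a-\sqrt\mu)$.
\item[(iii)] There are separated triples with $\cE_{a,\infty}(\omega)$ arbitrarily close to $4\pi\sqrt\mu\,(a-\sqrt\mu)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\zeta_j\in C_c^\infty(\HH)$ with $0\le\zeta_j\le1$ and $|\nabla\zeta_j|\le C/y_2$, equal to $1$ near $y_*$, and eventually equal to $1$ on each compact set. Replacing $V$ by $\zeta_jV$ changes $\Psi$ by $(1-\zeta_j)V$, which tends to $0$ in $\cD$ by Hardy's inequality. It does not increase $\int U_+^2V_+^2$.

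(i) After this truncation, approximate $\Phi$ and $\zeta_j\Psi$ by functions in $C_c^\infty(\HH)$. The coupling integral is taken over a fixed compact set, so it converges. For positivity, take $\Phi=0$, $V=Q\zeta_1g$ and $\kappa=1$. Then $\cE_{a,1}=Q^2(C'+\pi\log Q)$ for a constant $C'$, and this is negative for small $Q$.

(ii) We claim that
\begin{equation}\label{cross}
\int_\HH\nabla\Phi\cdot\nabla\Psi=2\pi aQ .
\end{equation}
By truncation we may assume that $V$ has compact support. Let $g_k=\min\{g,k\}$ and $\Psi_k=\min\{\Psi,Qk\}$. Then $-\Delta g_k=2\pi\sigma_k$, where $\sigma_k$ is a probability measure on the circle $\{g=k\}$, and $|\nabla g_k|_2^2=2\pi k$.

The function $V_k=Qg_k-\Psi_k\in H^1$ vanishes where $V$ does, and $\nabla\Phi=(0,a)$ a.e.\ on $\{V>0\}$. Hence $\int\nabla\Phi\cdot\nabla V_k=a\int\partial_2V_k=0$, and so
\[
\int\nabla\Phi\cdot\nabla\Psi_k=2\pi Q\int\Phi\,d\sigma_k=2\pi Q\Big(a+o(1)-\int U\,d\sigma_k\Big)\qquad(k\to\infty).
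\]
Now $\int\Psi\,d\sigma_k\le|\nabla\Psi|_2\sqrt{k/2\pi}<Qk$ for large $k$. So for a.e.\ large $k$, $V$ is positive somewhere on $\{g=k\}$, and $U$ vanishes there. By conformal invariance,
\[
\int_1^\infty\big(\operatorname{osc}_{\{g=k\}}U\big)^2dk\le2\pi\int_{\{g>1\}}|\nabla U|^2<\infty .
\]
Thus $\int U\,d\sigma_k\to0$ along a sequence $k\to\infty$, which proves \eqref{cross}. Consequently
\[
\cE_{a,\infty}(\omega)=\frac12|\nabla(\Phi-\Psi)|_2^2+2\pi Q\Big(a+\frac Q2\log\frac Q{2e\sqrt\mu}\Big).
\]
The last parenthesis has minimum $a-\sqrt\mu$, attained at $Q=2\sqrt\mu$.

(iii) Equality holds in (ii) for $Q=2\sqrt\mu$ and $\Phi=\Psi=\Phi_0:=\min\{ay_2,Qg\}$. Replace $V$ by $\zeta_jV$ and $\Phi$ by $(1+1/j)\zeta_{j'}\Phi_0$, where $j'\ge j$ and $\zeta_{j'}=1$ on $\operatorname{supp}\zeta_j$. These triples are separated, and their energies converge to the stated value.
\end{proof}

From now on $\cE_{a,\kappa}$ is always taken with $\mu=\mu_2$.

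\section{The case $\beta<0$ large (strong competition): proof of Theorem \ref{T1}}\label{s3}

\subsection{Palais--Smale sequences}
Fix $k_1$ with $\overline\mu C_0/k_1<2\pi-E_*$, and let $b_1=\max\{b_0,b(k_1)\}$.

\begin{lemma}\label{PS}
Let $b\ge b_1$. Suppose that $z_n=(u_n,v_n)$ satisfies
\[
\nabla I(z_n)\to0,\qquad I(z_n)\to c<E_*+2\pi,\qquad \|u_n\|_1,\|v_n\|_2\ge\rho_0 .
\]
Then \eqref{sys} has a solution $z$ with $I(z)\le c$.
\end{lemma}
\begin{proof}
Testing with the negative parts shows that they tend to $0$ in $H^1_0$. So we may assume $u_n,v_n\ge0$, with norms at least $\rho_0/2$. By Lemma \ref{bound}, $z_n\to z=(u,v)$ weakly and a.e.

\step{Step 1} \emph{The limit is a critical point.} Let $\chi$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Test each equation with $\phi\chi(m_n/M)$, where $\phi\in C_c^\infty(\Omega)$. The nonlinear terms converge by dominated convergence, and the term containing $\chi'$ is at most $C|\phi|_\infty/M$. Letting $n\to\infty$ and then $M\to\infty$ gives $\nabla I(z)=0$.

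By the strong maximum principle each component is positive or zero. If one of them is zero, then either $z=0$ or $I(z)\ge E_*$.

\step{Step 2} \emph{Both components are positive.} Let $\ell_1=\lim|\nabla(u_n-u)|_2^2$, $\ell_2=\lim|\nabla(v_n-v)|_2^2$ and $\theta=\lim A(z_n)-A(z)$. By \eqref{tail} we have $\theta<2\pi-E_*$, and by Fatou's lemma
\[
I(z)\le c-\tfrac12(\ell_1+\ell_2)+\theta .
\]
If $\ell_1,\ell_2\ge4\pi$, this gives $I(z)<\min\{c,0\}$, and we are done by Step 1.

Suppose instead that, say, $\ell_1<4\pi$. By (M), $e^{u_n^2}$ is equi-integrable. Let $k\ge1$. At a point where $m_n\ge M(k)$, either $e^{m_n^2}\le D_b(u_n,v_n)/k$, or $m_n|u_n-v_n|<T(k)$ and then $m_n^2\le u_n^2+2T(k)$. Since $k$ is arbitrary, $e^{m_n^2}$ is equi-integrable. Thus $\theta=0$ and $I(z)\le c-\ell_2/2$.

By (M) and Fatou's lemma,
\[
\lim\|u_n\|_1^2\le\mu_1\int uf(u)-b\int uv(e^{uv}-1)=\|u\|_1^2 .
\]
So $u_n\to u$ strongly and $u\neq0$. If $\ell_2<4\pi$, the same argument gives $v\ne0$. If $\ell_2\ge4\pi$, then $I(z)<E_*$, and again $v\neq0$.
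\end{proof}

\begin{lemma}\label{minimax}
Let $b\ge b_1$, $(u,v)\in X$ and $R>0$. Assume
\begin{equation}\label{sides}
J_1(Ru)<0,\quad J_2(Rv)<0,\quad I(su,tv)<0\ \text{ if }s,t\ge0,\ \max\{s,t\}=R.
\end{equation}
If $c:=\max_{[0,R]^2}I(su,tv)<E_*+2\pi$, then \eqref{sys} has a ground state and $c_\beta\le c$.
\end{lemma}
\begin{proof}
Consider the global flow
\[
\dot z=-\chi(I(z))\frac{\nabla I(z)}{1+\|\nabla I(z)\|},
\]
where $\chi\colon\R\to[0,1]$ is Lipschitz, vanishes on $(-\infty,0]$ and equals $1$ on $[E_*,\infty)$. It preserves the subspaces $\{u=0\}$ and $\{v=0\}$. The sets $\{\|u\|_1\le\rho_0\}$ and $\{\|v\|_2\le\rho_0\}$ are positively invariant, because $\langle\partial_uI(u,v),u\rangle\ge\|u\|_1^2(1-N_1(u))$, and likewise for $v$.

Let the square $\{(su,tv):(s,t)\in[0,R]^2\}$ flow for a time $T$. Then $N_1=0$ on the side $s=0$, and $N_1>1$ on the side $s=R$, which does not move. The analogous statements hold for $N_2$. By the Poincar\'e--Miranda theorem, some trajectory ends in $\cN_1\times\cN_2$, where $I\ge E_1+E_2$.

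Along this trajectory $E_1+E_2\le I\le c$, and both norms exceed $\rho_0$. At one of its points, $\|\nabla I\|^2/(1+\|\nabla I\|)\le c/T$. Letting $T\to\infty$ and applying Lemma \ref{PS}, we get $c_\beta\le c$. Finally, $c_\beta>-\infty$ by Lemma \ref{bound}. Lemma \ref{PS}, applied to a minimizing sequence of solutions, shows that $c_\beta$ is attained.
\end{proof}

\subsection{Estimate of the level $c_\beta$}

\begin{lemma}\label{test}
Let $u_*\in\cS_1$, $x_*\in\partial\Omega$ and $a=|\nabla u_*(x_*)|$. Let $\omega$ be a regular triple and $\kappa\in(0,\infty]$, with $\omega$ separated if $\kappa=\infty$. There are $R>1$ and, for small $d>0$, pairs $(u_d,v_d)$ satisfying \eqref{sides} and
\[
\max_{[0,R]^2}I(su_d,tv_d)\le E_1+2\pi+d^2\cE_{a,\kappa}(\omega)+o(d^2).
\]
Here $b=\kappa d^{-4}$ if $\kappa<\infty$. If $\kappa=\infty$, then $(u_d)_+(v_d)_+=0$ and $b$ is arbitrary.
\end{lemma}
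\begin{proof}
Assume $x_*=0$, with inner normal $(0,1)$. For small $d$, the dilation by $d$ of a given compact subset of $\HH$ lies in $\Omega$. Fix $R>1$ with $J_1(Ru_*)<-2\pi$.

\step{Step 1} \emph{The first component.} Put $u_d=u_*-d\,\Phi(\cdot/d)$. On the support of the perturbation, which has area $O(d^2)$, we have $u_*=O(d)$. Using the equation of $u_*$ we find, uniformly for $s\in[0,R]$,
\begin{equation}\label{t1}
J_1(su_d)=J_1(su_*)+\tfrac12s^2d^2|\nabla\Phi|_2^2+O(d^4).
\end{equation}

\step{Step 2} \emph{The second component.} Let $q=Qd$, $\gamma=2/q$, $h=\Psi(y_*)/Q$, and define $\e$ by $\log(2/\e)=\gamma^2/2+h$. Let $\zeta$ be a cut-off function equal to $1$ near $y_*$ and supported in a small disc where $V>0$. Put
\[
g^\e=g-\frac\zeta2\log\Big(1+\frac{\e^2}{|y-y_*|^2}\Big),\qquad v_d=d\,(Qg^\e-\Psi)(\cdot/d).
\]
On $\operatorname{supp}\zeta$ we have $-\Delta g^\e=2\e^2(\e^2+|y-y_*|^2)^{-2}+O(\e^2)$, and elsewhere $g^\e$ is harmonic. Therefore
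\[
|\nabla g^\e|_2^2=2\pi\Big(\log\frac2\e-\frac12\Big)+o(1),\qquad \int\nabla g^\e\cdot\nabla\Psi=2\pi Qh+o(1).
\]
Since $|v_d|_2^2=O(d^4)$, it follows that
\begin{equation}\label{t2}
\|v_d\|_2^2=4\pi-\pi q^2(1+2h)+d^2|\nabla\Psi|_2^2+o(d^2).
\end{equation}
Moreover, locally uniformly in $y'$,
\begin{equation}\label{t3}
v_d^2\big(d(y_*+\e y')\big)=\gamma^2-2\log(1+|y'|^2)+o(1),\qquad \e^2e^{\gamma^2}=4e^{-2h}.
\end{equation}

Let $t=t_d\to t_0\in[0,R]$. If $t_0<1$, then $J_2(tv_d)\le2\pi t_0^2+o(1)$ by \eqref{t2}. If $t_0>1$, then $J_2(tv_d)\to-\infty$ by \eqref{t3}. If $t_0=1$, put $\ell=(t^2-1)\gamma^2$. Since $\int_{\R^2}(1+|y'|^2)^{-2}=\pi$, \eqref{t2} and \eqref{t3} give
\[
J_2(tv_d)\le2\pi+\frac{d^2}2|\nabla\Psi|_2^2+\frac{\pi q^2}2\Big[\ell-1-2h-(1-o(1))\frac{4\mu_2}{Q^2}e^{\ell-2h}\Big]+o(d^2).
\]
Maximizing over $\ell\in\R$, we obtain
\begin{equation}\label{t4}
J_2(tv_d)\le2\pi+d^2\Big(\frac12|\nabla\Psi|_2^2+\frac{\pi Q^2}2\log\frac{Q^2}{4e^2\mu_2}\Big)+o(d^2).
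\end{equation}

\step{Step 3} \emph{The coupling.} We have $u_d(dy)/d\to U(y)$ uniformly on $\operatorname{supp}V$. If $\kappa=\infty$, the coupling therefore vanishes for small $d$. If $\kappa<\infty$, note that $|u_dv_d|\le Cd\gamma\le C$ and $|Qg^\e-\Psi|\le Qg+|\Psi|+o(1)$. By dominated convergence, uniformly on $[0,R]^2$,
\[
b\int G\big(st(u_d)_+(v_d)_+\big)=d^2\Big(\frac\kappa2s^2t^2\int U_+^2V_+^2+o(1)\Big).
\]
These estimates imply \eqref{sides}. They also show that $\limsup I(s_du_d,t_dv_d)<E_1+2\pi$ whenever $(s_d,t_d)$ converges to a point other than $(1,1)$. If $(s_d,t_d)\to(1,1)$, we add \eqref{t1}, \eqref{t4} and the last identity.
\end{proof}

\begin{proposition}\label{upper}
{\rm(i)} $c_\infty\le E_*+2\pi$. If $a_1^2<\mu_2$, then $c_\infty<E_1+2\pi$.

{\rm(ii)} For large $b$ there is a ground state, and $c_\beta\le c_\infty$. If $E_1\le E_2$, then
\begin{equation}\label{up}
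\limsup_{b\to\infty}\sqrt b\,(c_\beta-E_1-2\pi)\le-\Theta(a_1,\mu_2)<0 .
\end{equation}
\end{proposition}
\begin{proof}
Choose $u_*$ and $x_*$ with $|\nabla u_*(x_*)|=a_1$. Part (i) follows from \eqref{cinf}, Lemma \ref{half}(iii), Lemma \ref{test} with $\kappa=\infty$, and the symmetry between the two components.

For (ii) we may assume $E_1\le E_2$. Take a regular triple and $\kappa<\infty$ with $\cE_{a_1,\kappa}(\omega)<0$, and set $d=(\kappa/b)^{1/4}$. Lemmas \ref{test} and \ref{minimax} give a ground state for all large $b$, and Lemma \ref{half}(i) then gives \eqref{up}. In particular $c_\beta\le c_\infty$ if $c_\infty=E_1+2\pi$. If $c_\infty<E_1+2\pi$, apply Lemma \ref{minimax}, with $R$ large, to almost minimizing segregated pairs.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T1}}\label{concl}
Let $z_n=(u_n,v_n)$ be ground states with $b_n\to\infty$. By Lemma \ref{bound}, $z_n\to z=(u,v)$ weakly and a.e., and $uv=0$. By \eqref{tail}, $A(z_n)\to A(z)$. Each component is either bounded in $L^\infty$ or has a maximum tending to infinity. Let $j\in\{0,1,2\}$ be the number of components of the second kind. Put
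\[
\tilde J_i(\phi)=\tfrac14\|\phi\|_i^2+\tfrac{\mu_i}4\int\big(\phi f(\phi)-4F(\phi)\big)\ge0 .
\]
This functional is strictly increasing along rays and equals $J_i$ on $\cN_i$.

\step{Step 1} We claim that
\begin{equation}\label{low}
c_\infty\ge\lim c_{\beta_n}\ge\tilde J_1(u)+\tilde J_2(v)+2\pi j+\lim b_n\int G(u_nv_n).
\end{equation}
Given $M$, let $\chi$ be a nonincreasing Lipschitz function with $\chi=1$ on $[0,M]$, $\chi=0$ on $[M',\infty)$ for some $M'$, and $|t\chi'(t)|\le1/M$. Write $\chi_n=\chi(m_n)$ and $w_n=u_n-v_n$. Subtract the two equations and test with $\chi_nw_n$. As in Lemma \ref{bound} the coupling has a favourable sign, and $|w_n|\le m_n$. Using $uv=0$ we get
\[
\liminf\int\chi_n|\nabla w_n|^2\ge\int\chi(m)\big(\mu_1uf(u)-\lambda_1u^2+\mu_2vf(v)-\lambda_2v^2\big)-\frac CM .
\]
By weak lower semicontinuity,
\[
\liminf\int\chi_n|\nabla(u_n+v_n)|^2\ge\int\chi(m)|\nabla z|^2 .
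\]
If $\max u_n\to\infty$, then $\liminf|\nabla(u_n-M')_+|_2^2\ge4\pi$. Otherwise (M) and \eqref{sub} would bound a subsequence in $L^\infty$. The same holds for $v_n$, so
\[
\liminf\int(1-\chi_n)|\nabla z_n|^2\ge4\pi j .
\]
Now insert the identity
\[
\tfrac12|\nabla z_n|^2=\tfrac14\chi_n|\nabla w_n|^2+\tfrac14\chi_n|\nabla(u_n+v_n)|^2+\tfrac12(1-\chi_n)|\nabla z_n|^2
\]
in $I(z_n)$. Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{low}.

\step{Step 2} \emph{The alternative.} If $u_n$ is bounded in $L^\infty$, then
\begin{equation}\label{neh}
\rho_0^2\le\lim\|u_n\|_1^2=\mu_1\int uf(u)-\lim\tau_n,\qquad \tau_n:=b_n\int u_nv_n(e^{u_nv_n}-1).
\end{equation}
So $u\ne0$ and $su\in\cN_1$ for some $s\le1$. Thus $\tilde J_1(u)\ge J_1(su)\ge E_1$, and the first inequality is strict unless $s=1$. If $s=1$, then \eqref{neh} gives $u_n\to u$ strongly and $\tau_n\to0$. The same applies to $v_n$.

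Since $c_\infty<4\pi$, \eqref{low} excludes $j=2$. If $j=0$, then $(su,tv)$ is segregated for some $s,t\le1$. So \eqref{low} forces $s=t=1$. The convergence is then strong, and $(u,v)$ attains $c_\infty=\lim c_{\beta_n}$.

If $j=1$, say with $u_n$ bounded, the right-hand side of \eqref{low} is at least $E_1+2\pi\ge c_\infty$. So all the inequalities are equalities. This gives $v=0$, $u\in\cS_1$, $u_n\to u$ strongly, and
\begin{equation}\label{Cfacts}
\lim c_{\beta_n}=c_\infty=E_1+2\pi,\quad E_1\le E_2,\quad \tau_n\to0,\quad b_n\int G(u_nv_n)\to0 .
\end{equation}
Hence $J_2(v_n)\to2\pi$. As $\int F(v_n)\to0$, we get $|\nabla v_n|_2^2\to4\pi$. This is (C).

\step{Step 3} \emph{The segregated limit.} Let $j=0$ and $w=u-v$. We use a standard deformation argument, as in \cite{BWW}. Equation \eqref{nodal} is the Euler--Lagrange equation of $\mathcal J(w)=J_1(w_+)+J_2(w_-)$. Suppose $\langle\mathcal J'(w),\phi\rangle<0$ for some $\phi$. Take a small square $\Sigma$ centred at $(1,1)$ and a continuous function $\zeta\ge0$ that vanishes on $\partial\Sigma$ and has $\zeta(1,1)=1$. For small $\epsilon>0$,
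\[
\mathcal J\big(su-tv+\epsilon\zeta(s,t)\phi\big)<c_\infty\quad\text{on }\Sigma .
\]
By the Poincar\'e--Miranda theorem, the positive and negative parts of one of these functions form a segregated pair. This is a contradiction, so $w$ solves \eqref{nodal} and $w\in C^1(\overline\Omega)$.

Every sign-changing solution gives a segregated pair, so $w$ has least energy. If $w$ had three or more nodal domains, keeping one of each sign would give a segregated pair with energy below $c_\infty$.

\step{Step 4} \emph{Uniform convergence.} We have $-\Delta u_n\le Cu_n\le C$ in $\R^2$, and likewise for $v_n$. The sub-mean value inequality and the continuity of $u$ give $(u_n-u)_+\to0$ uniformly. It remains to prove uniform convergence near a point $x$ with $u(x)>0$.

Integrating the second equation gives $b_n\int u_n^2v_n\le C$. By Fatou's lemma, there are a small disc $B$ centred at $x$ and a subsequence such that $u_n\to u$ in $H^1(\partial B)$ and $b_n\int_{\partial B}u_n^2v_n\le C$. Hence $\int_{\partial B}v_n\le C/b_n$. Since $-\Delta v_n\le Cv_n$, we get $v_n\le C/b_n$ near $x$. So $\Delta u_n$ is bounded near $x$, and $u_n\to u$ uniformly there. The same argument applies to $v_n$.

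The remaining assertions of Theorem \ref{T1} follow from Proposition \ref{upper}.\qed

\section{The case of collapse: proof of Theorem \ref{T2}}\label{s4}

We assume (C) and usually omit the index $n$. Thus $u$ is bounded in $L^\infty$, $u\to u_*$ in $H^1_0$, and \eqref{Cfacts} holds. The system reads
\[
-\Delta u+\lambda_1u=\mu_1f(u)-\nu_1,\qquad -\Delta v+\lambda_2v=\mu_2f(v)-\nu_2,
\]
with $\nu_1=bv(e^{uv}-1)$ and $\nu_2=bu(e^{uv}-1)$. We have $\int u\nu_1=\int v\nu_2=\tau\to0$, and hence $\mu_2\int vf(v)\to4\pi$. Set
\[
\gamma=v(\xi)=\max v,\qquad q=2/\gamma,\qquad \mu_2\e^2e^{\gamma^2}=q^2 .
\]
For a function $\phi$, let $\bar\phi(s)$ be its mean on $\partial B_s(\xi)$. For rescaled functions the circles are centred at $0$.

Let $g_\xi=-\log|x-\xi|+h_\xi$ be the Green function, normalized by $-\Delta g_\xi=2\pi\delta_\xi$, and let $r=e^{h_\xi(\xi)}$. The maximum principle and the exterior ball condition give
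\begin{equation}\label{green}
\log d\le h_\xi\le\log d+C\ \text{ in }B_d(\xi),\qquad 0\le g_\xi\le C\ \text{ in }\Omega\setminus B_d(\xi).
\end{equation}
In particular $d\le r\le Cd$. For $s<d$, pairing $\phi\in H^1_0$ with $h_\xi-\log\max\{|x-\xi|,s\}$ gives
\begin{equation}\label{mean}
2\pi\bar\phi(s)^2\le|\nabla\phi|_2^2\log(r/s).
\end{equation}

\subsection{Energy of the concentrating component}

\begin{lemma}\label{bubble}
Let $\eta_n(y)=\frac12\big(v^2(\xi+\e y)-\gamma^2\big)$. Then $\eta_n\to\eta:=-\log(1+|y|^2)$ in $L^1_{loc}(\R^2)$ and a.e., and
\begin{equation}\label{etabar}
-C\log(1+s^2)\le\bar\eta_n(s)\le0\qquad(s>0).
\end{equation}
Moreover $d/\e\to\infty$, and $\int_{\{v\le\theta\gamma\}}vf(v)\to0$ for every $\theta<1$. If $\xi\to x_0$, then $|\nabla v|^2dx\rightharpoonup4\pi\delta_{x_0}$.
\end{lemma}
\begin{proof}
The function $v^2$ belongs to $C^{1,1}(\R^2)$, and in $\R^2$
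\begin{equation}\label{eta}
-\Delta\eta_n=\e^2\big(\mu_2vf(v)-\lambda_2v^2-v\nu_2-|\nabla v|^2\big)(\xi+\e y).
\end{equation}
The right-hand side is bounded in $L^1$, and its positive part is bounded in $L^\infty$. Thus $s\bar\eta_n'(s)\ge-C\min\{s^2,1\}$. Since $\eta_n\le0=\eta_n(0)$, this gives \eqref{etabar}. Hence $\eta_n$ converges in $L^1_{loc}$ and a.e.\ to some $\eta\le0$. Outside the rescaled domain $\eta_n=-\gamma^2/2$, so $d/\e\to\infty$.

Observe that
\begin{equation}\label{comp}
2\eta_n(y)\le\gamma\big(v(\xi+\e y)-\gamma\big)\le0 .
\end{equation}
So $\bar v(R\e)=\gamma+o(1)$ for fixed $R$. For fixed $\rho>0$ we have $\bar v(\rho)\to0$, and therefore
\[
\int_{B_\rho(\xi)\setminus B_{R\e}(\xi)}|\nabla v|^2\ge\frac{2\pi(\bar v(R\e)-\bar v(\rho))^2}{\log(\rho/R\e)}\to4\pi .
\]
This proves the last assertion of the lemma, and also that $\int_{B_{R\e}(\xi)}|\nabla v|^2\to0$.

We can now pass to the limit in \eqref{eta} and obtain $-\Delta\eta=4e^{2\eta}$, with $\int e^{2\eta}<\infty$. By \eqref{etabar}, $\eta(0)=0=\max\eta$. The classification of Chen and Li \cite{CL} gives $\eta=-\log(1+|y|^2)$. Finally $\int4e^{2\eta}=4\pi=\lim\mu_2\int vf(v)$. So all the mass of $vf(v)$ lies at scale $\e$ around $\xi$, where $v/\gamma\to1$.
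\end{proof}

\begin{lemma}\label{small}
We have $\mu_2\int F(v)\le(\frac\pi2+o(1))q^2$ and $|v|_2=o(q)$. Moreover $\min\{v,1\}\to0$ in $H^1_0$.
\end{lemma}
\begin{proof}
Test the equation of $v$ with $v'=\min\{v,\gamma/2\}$. By Lemma \ref{bubble}, $|\nabla v'|_2^2\le2\pi+o(1)$. So $e^{v'^2}$ is bounded in $L^{3/2}$, and by H\"older's inequality
\[
\int_{\{v\le\gamma/2\}}f(v)\le C|v|_9^3,\qquad \int_{\{v\le\gamma/2\}}F(v)\le C|v|_{12}^4 .
\]
Also $\int_{\{v>\gamma/2\}}f(v)\le Cq$. By \eqref{sub}, $|v|_9\le Cq+C|v|_9^3$. Since $|v|_9\to0$, we deduce $|f(v)|_1\le Cq$ and $|v|_p\le C_pq$ for all $p<\infty$.

On $\{v>\gamma/2\}$ we use $F(v)\le vf(v)/(2v^2)$ and Lemma \ref{bubble}. This yields $\mu_2\int F(v)\le(2\pi+o(1))\gamma^{-2}$, which is the first claim.

Integrating the equation of $v$ gives $b\int u^2v\le\int\nu_2\le Cq$. Since $u\to u_*>0$ and $b\to\infty$, we see that $v/q\to0$ in measure, and hence in $L^2$. Testing with $\min\{v,1\}$ gives $|\nabla\min\{v,1\}|_2^2\le Cq$.
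\end{proof}

Let $\sigma_\e=\pi^{-1}\e^2(\e^2+|x-\xi|^2)^{-2}$, let $P\in H^1_0(\Omega)$ solve $-\Delta P=2\pi\sigma_\e$, and put $\psi=qP-v$. By the maximum principle,
\begin{equation}\label{P}
P=-\tfrac12\log(\e^2+|x-\xi|^2)+h_\xi+O(\e^2/d^2).
\end{equation}

\begin{lemma}\label{J2}
$\displaystyle J_2(v)\ge2\pi+\frac12|\nabla\psi|_2^2+\frac{\pi q^2}2\log\frac{q^2}{e^2\mu_2r^2}+o(q^2)$.
\end{lemma}
\begin{proof}
Recall that $\int_{\R^2}\log(1+|y|^2)\,\pi^{-1}(1+|y|^2)^{-2}dy=1$. By \eqref{green}, \eqref{P} and the mean value property of $h_\xi$,
\[
|\nabla P|_2^2=2\pi\int_\Omega P\sigma_\e=2\pi\Big(\log\frac r\e-\frac12\Big)+o(1).
\]
Next, $\gamma(v(\xi+\e y)-\gamma)\to\eta(y)$ a.e. By \eqref{etabar} and \eqref{comp}, the convergence also holds in $L^1$ with the weight $(1+|y|^2)^{-2}$. Hence
\[
\int\nabla v\cdot\nabla P=2\pi\int v\sigma_\e=2\pi\Big(\gamma-\frac{1+o(1)}\gamma\Big).
\]
We insert these two formulas in $|\nabla v|_2^2=|\nabla\psi|_2^2+2q\int\nabla v\cdot\nabla P-q^2|\nabla P|_2^2$. Using $2\log(1/\e)=\gamma^2+\log(\mu_2/q^2)$, we find
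\[
\frac12|\nabla v|_2^2=2\pi+\frac12|\nabla\psi|_2^2+\frac{\pi q^2}2\Big(\log\frac{q^2}{\mu_2r^2}-1\Big)+o(q^2).
\]
The conclusion follows from Lemma \ref{small}.
\end{proof}

\subsection{Energy of the surviving component}
Let $\hat u=\mu_1K_1f(u)$ and $\varphi=\hat u-u=K_1\nu_1\ge0$. Then $\hat u\to u_*$ in $C^1(\overline\Omega)$, so $\hat u\ge c\,\delta$. Also $\varphi\to0$ in $H^1_0$. Put
\[
Y=\tfrac12|\nabla\varphi|_2^2+b\int G(uv)\to0 .
\]
The next lemma requires no nondegeneracy of $u_*$.

\begin{lemma}\label{J1}
$J_1(u)+b\int G(uv)\ge E_1+(1-o(1))Y$.
\end{lemma}
\begin{proof}
We first show that $|\varphi|_1^2=o(Y)$. On $\{v\le1\}$ we have $u\nu_1\le CbG(uv)$. On $\{v>1\}$ we have $u\nu_1\le C\min\{v,1\}\nu_1$, and by Lemma \ref{small}
\[
\int\min\{v,1\}\nu_1=\langle\varphi,\min\{v,1\}\rangle_1=o(\|\varphi\|_1).
\]
Thus $\tau=o(\sqrt Y)$. Since $K_11\le C\delta\le C\hat u$,
\[
|\varphi|_1=\int\nu_1K_11\le C\int\nu_1\hat u=C(\tau+\|\varphi\|_1^2)=o(\sqrt Y).
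\]
By Nash's inequality, $|\varphi|_2^2\le C|\varphi|_1|\nabla\varphi|_2=o(Y)$ as well.

Now $\langle J_1'(\hat u),\hat u\rangle=\mu_1\int(f(u)-f(\hat u))\hat u=O(|\varphi|_1)$. The functions $s\mapsto J_1(s\hat u)$ converge in $C^2_{loc}$ to $s\mapsto J_1(su_*)$, which has a nondegenerate maximum at $s=1$. Hence
\[
E_1\le\max_{s>0}J_1(s\hat u)\le J_1(\hat u)+C|\varphi|_1^2 .
\]
Lemma \ref{conv} completes the proof.
\end{proof}

Adding Lemmas \ref{J2} and \ref{J1}, we obtain
\begin{equation}\label{key}
c_\beta-E_1-2\pi\ge(1-o(1))Y+\frac12|\nabla\psi|_2^2+\frac{\pi q^2}2\log\frac{q^2}{e^2\mu_2r^2}+o(q^2).
\end{equation}

\subsection{The scale of the collapse}

\begin{lemma}\label{scale}
We have $cd\le q\le Cd$, $\ Y+|\nabla\psi|_2^2\le Cd^2$ and $bd^4\ge c$. In particular $d\to0$.
\end{lemma}
\begin{proof}
Let $L=\log(r/q)$. By \eqref{up} and \eqref{key},
\begin{equation}\label{budget}
\tfrac12Y+\tfrac12|\nabla\psi|_2^2+cb^{-1/2}\le\pi q^2(L+C).
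\end{equation}
So $L$ is bounded below, and it suffices to bound $L$ above.

Suppose $L\to\infty$. Let $\rho=qe^{-L/2}=re^{-3L/2}$ and $\mathcal A=B_{2\rho}(\xi)\setminus B_\rho(\xi)$. Then $\rho/d\to0$. Also $\rho\ge cq^{3/2}$, so $\rho/\e\to\infty$. By \eqref{green} and \eqref{P}, $P=\frac32L+O(1)$ on $\mathcal A$.

By \eqref{mean} and \eqref{budget}, the mean of $\psi$ over $\mathcal A$ is at most $q\sqrt{\frac32L(L+C)}\le\frac54qL$. The mean of $\varphi$ is at most $CqL$. By Poincar\'e's inequality, the mean square oscillations of $\psi$ and $\varphi$ over $\mathcal A$ are at most $Cq^2L$. Therefore, on a subset of $\mathcal A$ of measure $(1-o(1))|\mathcal A|$,
\[
\psi\le\tfrac43qL,\qquad \varphi\le CqL=o(r).
\]
On this subset $v=qP-\psi\ge q$ and $u=\hat u-\varphi\ge cr$. Since $Y\ge\frac b2\int u^2v^2$, \eqref{budget} gives $br^2q^2\rho^2\le Cq^2L$, that is, $bq^4\le CLe^{-L}$. But \eqref{budget} also gives $bq^4\ge cL^{-2}$. This is a contradiction.
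\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T2}}
Since $c_\infty=E_1+2\pi$, Proposition \ref{upper}(i) gives $a_1^2\ge\mu_2$. By Lemma \ref{scale} we may assume
\[
\xi\to x_0\in\partial\Omega,\qquad q/d\to Q\in(0,\infty),\qquad bd^4\to\kappa\in(0,\infty].
\]
In particular $d\gamma\to2/Q$. Let $a=|\nabla u_*(x_0)|\ge a_1$.

Choose Euclidean coordinates centred at a boundary point nearest to $\xi$, so that $\xi=dy_*$. Then $\Omega/d\to\HH$. Consequently $r/d\to2$ and, by \eqref{P}, $P(dy)\to g(y)$ for $y\ne y_*$. Moreover $\hat u(dy)/d\to ay_2$.

The functions $\varphi(dy)/d$ and $\psi(dy)/d$ have bounded Dirichlet integrals and vanish outside $\Omega/d$. They converge weakly in $H^1_{loc}$ and a.e.\ to some $\Phi,\Psi\in\cD$. With $\omega=(Q,\Phi,\Psi)$ we then have, a.e.\ in $\HH$,
\[
u(dy)/d\to U\ge0,\qquad v(dy)/d\to V\ge0 .
\]
Divide \eqref{key} by $d^2$ and use $G(t)\ge t^2/2$ and Fatou's lemma. Together with \eqref{up}, this gives
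\begin{equation}\label{liminf}
\cE_{a,\kappa}(\omega)\le\liminf d^{-2}(c_\beta-E_1-2\pi)\le0 .
\end{equation}

\step{Case 1} $\kappa=\infty$. Then $UV=0$, and Lemma \ref{half}(ii) gives $a\le\sqrt{\mu_2}$. Hence $a=a_1=\sqrt{\mu_2}$.

\step{Case 2} $\kappa<\infty$. Let $\omega'=(Q,\frac{a_1}a\Phi,\Psi)$. By \eqref{liminf}, \eqref{up} and \eqref{Theta},
\begin{align*}
\sqrt\kappa\,\cE_{a,\kappa}(\omega)&\le\liminf\sqrt b\,(c_\beta-E_1-2\pi)\le\limsup\sqrt b\,(c_\beta-E_1-2\pi)\\
&\le-\Theta(a_1,\mu_2)\le\sqrt\kappa\,\cE_{a_1,\kappa}(\omega').
\end{align*}
On the other hand,
\[
\cE_{a,\kappa}(\omega)-\cE_{a_1,\kappa}(\omega')=\frac12\Big(1-\frac{a_1^2}{a^2}\Big)\int_\HH\big(|\nabla\Phi|^2+\kappa U^2V^2\big).
\]
This integral is positive. Otherwise $\Phi=0$ and $V=0$, which is impossible because $g\notin\cD$. Therefore $a=a_1$, and all the inequalities above are equalities. In particular $\Theta(a_1,\mu_2)$ is finite.

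In both cases (i) holds. If $a_1^2>\mu_2$, only Case 2 is possible, and (ii) follows.\qed

\section{Attainment of the segregated level: proofs of Theorems \ref{T3}, \ref{T4} and \ref{T5}}\label{s5}

\subsection{Energy estimates}
We use the following inequality of Tintarev \cite{Ti}; see also \cite{Ya}. On a smooth bounded planar domain, for $\alpha<\Lambda_1$,
\begin{equation}\label{Tin}
\sup\Big\{\int e^{\phi^2}:\ \phi\in H^1_0,\ |\nabla\phi|_2^2-\alpha|\phi|_2^2\le4\pi\Big\}<\infty .
\end{equation}

\begin{lemma}\label{area}
There are $c,C>0$, independent of $\mu_2$, such that all nonnegative $u\in\cN_1$ and $v\in\cN_2$ satisfy
\[
J_1(u)\ge E_1+c\,|\{x\in\Omega:u(x)=0\}|,\qquad J_2(v)\ge2\pi-C\mu_2|\{v>0\}| .
\]
\end{lemma}
\begin{proof}
\step{Step 1} For the first inequality we may assume $J_1(u)\le c_1:=\frac12(E_1+2\pi)$. The path $\phi_s=\mu_1K_1f(su)$ starts at $0$. By Lemma \ref{conv}, $J_1(\phi_s)\le J_1(su)<0$ for large $s$. So some $\phi=\phi_s$ lies in $\cN_1$. Lemma \ref{conv} and Hardy's inequality give
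\[
J_1(u)\ge J_1(su)\ge J_1(\phi)+\tfrac12\|\phi-su\|_1^2\ge E_1+c\int_{\{u=0\}}\frac{\phi^2}{\delta^2}.
\]
It remains to show that $\phi\ge c\,\delta$, with $c$ independent of $u$.

On $\cN_1\cap\{J_1\le c_1\}$ both $\|\phi\|_1$ and $\int\phi f(\phi)$ are bounded. We claim that $|\phi|_1\ge c$ on this set. If a sequence in it tended to $0$ in $L^1$, then $\int F(\phi_n)\to0$, so $\limsup|\nabla\phi_n|_2^2\le2c_1<4\pi$. By (M), $\|\phi_n\|_1^2=\mu_1\int\phi_nf(\phi_n)\to0$, which is impossible.

Since $\phi$ is bounded in $L^2$, its integral over a fixed compact subset of $\Omega$ is bounded below. Moreover $\phi$ is a nonnegative supersolution for $-\Delta+\lambda_1$. The weak Harnack inequality gives $\phi\ge c$ on a fixed ball $B\Subset\Omega$. Comparison in $\Omega\setminus B$ and Hopf's lemma then give $\phi\ge c\,\delta$.

\step{Step 2} Let $D=\{v>0\}$ and $\phi=\sqrt{4\pi}\,v/\|v\|_2$. Then $J_2(v)\ge J_2(\phi)\ge2\pi-\mu_2\int_De^{\phi^2}$, so we need $\int_De^{\phi^2}\le C|D|$. If $|\lambda_2||D|\le\frac\pi2\Lambda_1(B_1)$, this follows by Schwarz symmetrization, dilation, and \eqref{Tin} on the unit disc. Otherwise $|D|$ is bounded below, and we use \eqref{Tin} on $\Omega$.
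\end{proof}

\subsection{Proof of Theorem \ref{T3}}
By \eqref{cinf}, $c_\infty$ is nonincreasing in $\mu_2$, and it is at most $E_1+2\pi$. Let
\[
\mu^*=\sup\{\mu_2:\ c_\infty=E_1+2\pi\}.
\]
For a segregated pair, $\{v>0\}\subset\{u=0\}$. So Lemma \ref{area} gives $\mu^*\ge c/C>0$. Proposition \ref{upper}(i) gives $\mu^*\le a_1^2$.

Let $\mu_2<\mu_2'<\mu^*$. If $c_\infty(\mu_2)=E_1+2\pi$ were attained, \eqref{cinf} would give $c_\infty(\mu_2')<E_1+2\pi$, which is false. This excludes (S). Also
\[
E_1+2\pi=c_\infty(\mu_2')\le E_2(\mu_2')+2\pi<E_2(\mu_2)+2\pi .
\]
So $c_\infty(\mu_2)<E_2(\mu_2)+2\pi$, and the first component cannot collapse. As $\mu_2<a_1^2$, part (i) follows.

If $\mu_2>\mu^*$, then $c_\infty<E_1+2\pi$, so the second component does not collapse. Finally, take two disjoint discs in $\Omega$. Let $u$ be a ground state of \eqref{single}, with $i=1$, in the first disc, and let $0\le v\ne0$ be supported in the second. Then $J_1(u)<2\pi$, and $\max_tJ_2(tv)\to0$ as $\mu_2\to\infty$. So $c_\infty<2\pi$ for large $\mu_2$, and only (S) occurs.\qed

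\subsection{Proof of Theorem \ref{T4}}
(i) The first assertion is contained in Theorem \ref{T1}. As $\lambda\uparrow\Lambda_1$, testing with a first eigenfunction gives $E\le C(\Lambda_1-\lambda)^2$. Since $4E\ge(1-\lambda/\Lambda_1)|\nabla u_*|_2^2$, the ground states tend to $0$ in $H^1_0$. By elliptic estimates they tend to $0$ in $C^1(\overline\Omega)$, so the criterion applies.

(ii) On the unit disc let
\[
\mathcal J_t(w)=\frac12|\nabla w|_2^2-\frac t2\int(e^{w^2}-1),\qquad 0<t<\Lambda_1 .
\]
Let $E(t)$ be its ground state level, $w_t$ a positive ground state, and $\vartheta(t)=2\pi-E(t)>0$. The function $\vartheta$ is nondecreasing. Since $te^{\max w_t^2}\ge\Lambda_1$, we have $\max w_t\to\infty$ as $t\to0$.

Mancini and Martinazzi \cite[Theorem 1]{MM} proved that positive solutions of \eqref{MT} in the disc with maximum $\gamma\to\infty$ have Dirichlet integral at least $4\pi+(4\pi+o(1))\gamma^{-4}$. Hence $|\nabla w_t|_2^2>4\pi$ for all $t$ in some interval $(0,t_0]$.

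For $t'>t$ we have $E(t')\le\max_s\mathcal J_{t'}(sw_t)$. Therefore, for $t\le t_0$,
\[
\liminf_{t'\downarrow t}\frac{\vartheta(t')-\vartheta(t)}{t'-t}\ge\frac12\int(e^{w_t^2}-1)=\frac{\frac12|\nabla w_t|_2^2-E(t)}t>\frac{\vartheta(t)}t .
\]
So $\vartheta(t)/t$ has a positive lower right Dini derivative and no downward jumps. It is thus strictly increasing on $(0,t_0]$.

Let $\lambda\le t_0$ and let $(u,v)$ be segregated. Write $|\{u>0\}|=\pi t_1$ and $|\{v>0\}|=\pi t_2$, so that $t_1,t_2>0$ and $t_1+t_2\le1$. By Schwarz symmetrization and dilation, $J_1(u)=\max_sJ_1(su)\ge E(\lambda t_1)$, and likewise $J_2(v)\ge E(\lambda t_2)$. Hence
\[
J_1(u)+J_2(v)\ge4\pi-\vartheta(\lambda t_1)-\vartheta(\lambda t_2)>4\pi-(t_1+t_2)\vartheta(\lambda)\ge E(\lambda)+2\pi .
\]
Together with Proposition \ref{upper}(i) and Theorem \ref{T1}, this proves (ii).\qed

\subsection{Proof of Theorem \ref{T5}}
Define $J_i,\cN_i,E_i$ and $c_\infty$ as before, now with $f(t)=t_+^{2p-1}$. Let $S$ be the Sobolev constant and $m_i=\frac1N\mu_i^{-(N-2)/2}S^{N/2}$. By \cite{BN}, $E_1$ is attained and $E_1<m_1$. Cut off a ground state near one point, and place an almost optimal Sobolev function in the hole. This gives $c_\infty\le E_1+m_2$.

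We use two facts from \cite{CZ1} and \cite[Theorems 1.3 and 1.4]{CZ2}. First, least energy solutions minimize the energy among pairs with nonzero components satisfying the two Nehari identities. Hence their energy $\frac1N\|(u_n,v_n)\|^2$ is at most $c_\infty$. Second, along a subsequence either $v_n\rightharpoonup0$, or $u_n\rightharpoonup0$, or $(u_n,v_n)$ converges strongly to a segregated pair.

If $u_n\rightharpoonup0$, then $\|u_n\|_1^2\le\mu_1|u_n|_{2p}^{2p}$ and Sobolev's inequality give $c_\infty\ge m_1$. This is false for large $\mu_2$, since $m_2\to0$. It remains to show that every segregated pair $(u,v)$ has energy larger than $E_1+m_2$. Let $D=\{v>0\}$.

Step 1 of Lemma \ref{area} applies with $c_1=\frac12(E_1+m_1)$. Indeed, Sobolev's inequality bounds $|\phi|_2$ from below on $\cN_1\cap\{J_1\le c_1\}$, and hence also $|\phi|_1$, by interpolation. So $J_1(u)\ge E_1+c|D|$.

On the unit ball, the inequality of Brezis and Lieb \cite{BL} gives $|\nabla\phi|_2^2\ge S|\phi|_{2p}^2+c|\phi|_s^2$ for $\phi\in H^1_0$ and $s<N/(N-2)$. Take $s=8/5$ and $|\phi|_{2p}=1$. Then $|\phi|_2\le|\phi|_{8/5}^\theta$, with $\theta=2/3$ if $N=4$ and $\theta=8/13$ if $N=5$. In both cases $1/(1-\theta)>N/2$. By Young's inequality, for $t$ in a bounded subset of $(0,\infty)$,
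\[
|\nabla\phi|_2^2-t|\phi|_2^2\ge S-Ct^{1/(1-\theta)}\ge S-Ct^{N/2}.
\]
Symmetrization and dilation, with $t=|\lambda_2|(|D|/|B_1|)^{2/N}$, now give $\|v\|_2^2/|v|_{2p}^2\ge S-C|D|$. Hence $J_2(v)\ge m_2(1-C|D|)$, with $C$ independent of $\mu_2$. Altogether,
\[
J_1(u)+J_2(v)\ge E_1+m_2+(c-Cm_2)|D|>E_1+m_2
\]
when $\mu_2$ is large.\qed

\end{document}
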